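# Irresolvable bases in ZFC, and maximal splitting of bases of Lindelöf spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. T. Soukup and L. Soukup proved that every base of a regular Lindelöf space without isolated points splits into two bases. They also forced a zero-dimensional Hausdorff space with a base that does not split. We strengthen both theorems. A counterexample with all the stated properties of theirs exists in ZFC, and it can be paracompact. There are also linearly ordered counterexamples, and $\mathbb R^{\omega_1}$ is a counterexample. On the other hand, every base of a regular Lindelöf space $X$ without isolated points splits into $\min_x\chi(x,X)$ bases, which is optimal.

## 1. Introduction

All spaces are nonempty and $T_1$. A space is *crowded* if it has no isolated points. A base is *resolvable* if it can be partitioned into two bases, and *irresolvable* otherwise. A crowded space is *base resolvable* if all its bases are resolvable. We write $w,\chi,L$ for weight, character and Lindelöf number, and $D(\kappa)$ for the discrete space of size $\kappa$.

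### Previous results

Answering a question of B. Farkas, D. T. Soukup and L. Soukup [5] proved the following. We use the numbering of the arXiv version.

* Crowded metrizable spaces (Proposition 2.7) and crowded regular locally Lindelöf spaces (Corollary 3.7) are base resolvable. So are crowded regular spaces with $L(X)<w(X)=\min_x\chi(x,X)$ (Proposition 2.8).
* It is **consistent** that there is a crowded, first countable, zero-dimensional Hausdorff space of size $\mathfrak c$ and weight $\omega_1$ with a point-countable irresolvable base (Theorem 7.1).

In ZFC they obtained a counterexample with only the $T_0$ axiom asserted. To my knowledge these are the best previous results, and no Hausdorff counterexample was known in ZFC.

### New results

Everything below is proved in ZFC. A space is *ultraparacompact* if every open cover is refined by a partition into clopen sets.

**Theorem A.** There are crowded, first countable, zero-dimensional Hausdorff spaces $X_1,X_2$ of size $\mathfrak c$ and weight $\omega_1$ such that:

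1. $X_1$ is ultraparacompact and has a point-countable irresolvable base of clopen sets.
2. $X_2$ is not base resolvable, although it has a $\sigma$-closure-preserving base. In particular, it is hereditarily paracompact and perfectly normal.

The weight is the least possible, since second countable crowded spaces are base resolvable. Under Martin's axiom the size is also the least possible [5, Section 4].

**Theorem B.**

1. A product of $\omega_1$ separable metrizable spaces, each with at least two points, is base resolvable if and only if all but countably many factors are compact. In particular, the separable Tychonoff space $\mathbb R^{\omega_1}$ is not base resolvable.
2. $\mathbb R^\kappa$ is not base resolvable if $\kappa$ is uncountable and no cardinal $\le\kappa$ is weakly inaccessible.
3. The compact space $\{0,1\}^{\omega_1}$ and the metrizable space $D(2^{\omega_1})^\omega$ are base resolvable, but their product is not.

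**Theorem C.**

1. There is a crowded zero-dimensional Hausdorff space with a point-countable irresolvable base closed under finite intersections. Its underlying set can be identified with the Cantor set so that all members of this base are compact in the usual topology.
2. There is a crowded, first countable, paracompact linearly ordered space that is not base resolvable.

**Theorem D.** Let $X$ be crowded and regular, and put $\kappa=\min_x\chi(x,X)$. Let $\lambda$ be an infinite cardinal with $\lambda=\omega$ or $\lambda<\kappa$. Suppose that every point has a closed neighbourhood of Lindelöf number at most $\lambda$. Then every base of $X$ can be partitioned into $\kappa$ bases, and $\kappa$ cannot be replaced by a larger cardinal.

Theorems A–C answer the following problems of [5] negatively.

| Problem | Subject | Theorem |
|---|---|---|
| 8.1 | linearly ordered spaces | C(2) |
| 8.2, separable case | separable regular spaces | B(1) |
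| 8.3 | paracompact spaces | A |
| 8.4, both parts | powers of $\mathbb R$; preservation by products | B |
| 8.6 | bases closed under finite intersections | C(1) |
| 8.7 | self-filling families of closed subsets of $\omega^\omega$ | C(1) |

We do not address the hereditarily separable case of Problem 8.2, or Problems 8.5 and 8.8.

As in [5], the counterexamples make single basic sets serve points with conflicting demands on their colour. A dichotomy for colourings of finite words replaces the forcing. Standard topological facts used without comment can be found in [3].

## 2. Two combinatorial lemmas

To prove that a base $\mathcal B$ is irresolvable, it suffices to find, for every colouring $\mathcal B\to\{0,1\}$, a point $x$ and an open set $U\ni x$ such that
$$\{B\in\mathcal B:x\in B\subseteq U\}$$
is monochromatic.

Let $Z$ be a nonempty set, let $\star\notin Z$, and put $\Lambda=Z\cup\{\star\}$. Concatenation of words is written by juxtaposition, and positions are numbered from $0$. For $s\in\Lambda^{<\omega}$, the *cone* $[s]$ is the set of $x\in\Lambda^\omega$ extending $s$. The cones generate the *metric topology* of $\Lambda^\omega$. Put
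$$Y=\{y\in\Lambda^\omega:y(n)=\star\text{ for infinitely many }n\}.$$

Call $P\subseteq\Lambda^{<\omega}$ *reachable* if for every $s\in\Lambda^{<\omega}$ there is $u\in Z^{<\omega}$ with $su\in P$. Say that $y$ *follows* $P$ if $y\in Y$ and $y|n\in P$ whenever $y(n)=\star$. Every reachable set is followed by some $y$: extend into $P$ without using stars, append a star, and repeat.

**Lemma 2.1.** For every $c:\Lambda^{<\omega}\times Z\to\{0,1\}$, at least one of the following holds.

* **(I)** There are $x\in\Lambda^\omega$ and $m<\omega$ such that $x(n)\in Z$ and $c(x|n,x(n))=1$ for all $n\ge m$.
* **(II)** The set $P_c=\{s:c(s,z)=0\text{ for all }z\in Z\}$ is reachable.

*Proof.* Suppose $s$ witnesses that $P_c$ is not reachable. Then for every $u\in Z^{<\omega}$ there is $z\in Z$ with $c(su,z)=1$. Start with $s$ and repeatedly append such a letter. This gives (I) with $m=|s|$. ∎

For the rest of this section and in Sections 3 and 4, fix $Z\subseteq 2^\omega$ of size $\omega_1$ containing no copy of the Cantor set. Any subset of size $\omega_1$ of a Bernstein set will do.

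For $z\in Z$, let $Y_z\subseteq Y$ consist of all sequences
$$y=u_0\star u_1\star u_2\star\cdots$$
such that, for each $k$:

* $u_k$ is a nonempty finite word over $Z\setminus\{z\}$;
* if $w_k$ is the first letter of $u_k$, and $n_k$ is the position in $y$ of the star following $u_k$, then
$$w_k|n_k=z|n_k.\tag{1}$$

Put $Y'=\bigcup_{z\in Z}Y_z$.

**Lemma 2.2.**

(a) The sets $Y_z$ are metrically closed and pairwise disjoint. The map $\ell:Y'\to 2^\omega$ taking the value $z$ on $Y_z$ is continuous for the metric topology.

(b) Every reachable set is followed by a member of $Y'$.

*Proof.* (a) By (1), the word $y|(n_k+1)$ determines $z|n_k$. Since $n_k\to\infty$, this gives disjointness and continuity.

Let $y$ be in the closure of $Y_z$. Then $y$ does not begin with a star, has no two consecutive stars, omits the letter $z$, and satisfies (1) at each of its stars. It remains to exclude an infinite final block without stars. Suppose there is such a maximal block, with first letter $w$. Since $w\ne z$, we can choose $n$ greater than the position of this letter with $w|n\ne z|n$. A member of $Y_z$ extending $y|n$ would violate (1) at its next star, a contradiction.

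(b) Let $P$ be reachable. For $s\in\Lambda^{<\omega}$ and $w\in Z$, choose $t(s,w)\in P$ of the form $swu$ with $u\in Z^{<\omega}$. Put
$$O(s,w)=\{z\in Z:z|n=w|n\},\qquad\text{where }n=|t(s,w)|.$$
For fixed $s$, these sets form an open cover of the second countable space $Z\subseteq2^\omega$. Choose a countable $W_s\subseteq Z$ with $Z=\bigcup_{w\in W_s}O(s,w)$.

Closing off in $\omega$ steps, find a countable $C\subseteq Z$ with the following property: if $s$ is a word over $C\cup\{\star\}$ and $w\in W_s$, then $t(s,w)$ is also a word over $C\cup\{\star\}$. Pick $z\in Z\setminus C$.

Let $s_0$ be the empty word. Given $s_k$, choose $w_k\in W_{s_k}$ with $z\in O(s_k,w_k)$, and put $s_{k+1}=t(s_k,w_k)\star$. Then $y=\bigcup_k s_k$ follows $P$. It satisfies (1) and uses only letters from $C\cup\{\star\}$, so $y\in Y_z$. ∎

## 3. Proof of Theorem A

Let $T_z=\{y|n:y\in Y_z,\ n<\omega\}$. Words in $T_z$ contain neither the letter $z$ nor two consecutive stars. Since $Y_z$ is closed, each $x\notin Y_z$ has an initial segment outside $T_z$.

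**Proposition 3.1.** Suppose that the sets $N_z\subseteq\Lambda^\omega$, for $z\in Z$, satisfy:

* **(N1)** $N_z$ is metrically closed, and its metric boundary is $Y_z$;
* **(N2)** $[sz]\subseteq N_z$ for every $s\in T_z$.

Let $X$ be $\Lambda^\omega$ with the topology generated by the cones and the sets $N_z$. Then $X$ is a crowded, first countable, zero-dimensional Hausdorff space of size $\mathfrak c$ and weight $\omega_1$. The sets
$$B(s,\star)=[s\star],\qquad B(s,z)=[sz]\cup\bigl(N_z\cap[s\star]\bigr)\qquad(s\in\Lambda^{<\omega},\ z\in Z)$$
form an irresolvable base of clopen sets.

*Proof.* The topology refines the metric topology and has a subbase of $\omega_1$ clopen sets. So $X$ is Hausdorff and zero-dimensional. Its weight is exactly $\omega_1$, because there are $\omega_1$ disjoint cones. Its size is $\omega_1^\omega=\mathfrak c$.

By (N1) and the disjointness of the $Y_z$, the following are neighbourhood bases:
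$$\{[x|n]:n<\omega\}\ \text{ at }x\notin Y',\qquad \{N_z\cap[y|n]:n<\omega\}\ \text{ at }y\in Y_z.\tag{2}$$
Each of these sets contains a cone, by (N2). Thus $X$ is first countable and crowded.

The sets $B(s,a)$ are clopen. For every $x$ and $n$ we have $x\in B(x|n,x(n))\subseteq[x|n]$. If $y\in Y_z$ and $y(n)=\star$, then (N2) gives
$$y\in B(y|n,z)\subseteq N_z\cap[y|n].$$
By (2), the sets $B(s,a)$ form a base.

Colour this base with two colours. Let $c(s,z)$ be the colour of $B(s,z)$ for $z\in Z$, and apply Lemma 2.1.

*Case (I).* Let $x,m$ be as in (I). Suppose that $x\in B(s,a)\subseteq[x|(m+1)]$, and put $n=|s|$. Since $[sa]\subseteq[x|(m+1)]$, we have $n\ge m$. Hence $x(n)\ne\star$, and so $s=x|n$ and $a=x(n)$. Thus $B(s,a)$ has colour $1$.

*Case (II).* By Lemma 2.2(b), there are $z\in Z$ and $y\in Y_z$ following $P_c$. Suppose that $y\in B(s,a)\subseteq N_z$. If $a\ne z$, then either $a=\star$ or $y\notin Y_a$, so $B(s,a)$ is a metric neighbourhood of $y$. This is impossible, because $y$ is on the metric boundary of $N_z$. Therefore $a=z$. Since $y$ omits the letter $z$, we have $y\in[s\star]$. Hence $s\in P_c$, and $B(s,a)$ has colour $0$.

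In both cases the criterion of Section 2 applies. ∎

To verify (N1), it is enough to check that $Y_z\subseteq N_z$, that no cone meeting $Y_z$ is contained in $N_z$, and that membership in $N_z$ is constant on some cone around each $x\notin Y_z$.

### The space $X_1$

Take
$$N_z=Y_z\cup\bigcup_{s\in T_z}[sz].$$
Condition (N2) is immediate. If $x|n\notin T_z$, then membership in $N_z$ is constant on $[x|n]$. Indeed, points of this cone are outside $Y_z$, and their initial segments in $T_z$ have length less than $n$. If $s\in T_z$, then $s\star\star\star\cdots$ belongs to $[s]\setminus N_z$. So (N1) holds.

Let $X_1$ be the resulting space. The base of Proposition 3.1 is point-countable: if $x\in B(s,a)$, then $s$ is an initial segment of $x$, and either $a$ occurs in $x$, or $x\in Y'$ and $a=\ell(x)$.

It remains to prove ultraparacompactness.

**Claim.** If $H\subseteq Y'$ is nonempty and metrically closed in $\Lambda^\omega$, then $\ell$ is constant on some nonempty set $H\cap[s]$.

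*Proof.* Suppose not. By continuity of $\ell$, every word whose cone meets $H$ has two proper extensions whose cones meet $H$ in nonempty sets with disjoint $\ell$-images. Iterating, and using that $H$ is closed, we obtain a metrically continuous map $\varphi:2^\omega\to H$ with $\ell\circ\varphi$ injective. Then $Z$ contains a Cantor set, a contradiction. ∎

Let $\mathcal U$ be an open cover of $X_1$. Call a set *small* if it is contained in a member of $\mathcal U$. Let $H_0$ be the complement of the union of all small cones. It is metrically closed, and $H_0\subseteq Y'$ by (2). Define
$$H_{\alpha+1}=H_\alpha\setminus\bigcup\{[s]:\ell\text{ is constant on }H_\alpha\cap[s]\},$$
and take intersections at limit stages. By the Claim, $H_\alpha$ is eventually empty.

Put $z(s)=z$ if $\ell[H_\alpha\cap[s]]=\{z\}$ for some $\alpha$. There is at most one such $z$, since the $H_\alpha$ decrease. Every $y\in H_0$ lies in some $H_\alpha\setminus H_{\alpha+1}$, and therefore
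$$z(y|n)=\ell(y)\quad\text{for all sufficiently large }n.\tag{3}$$

Define $V_s=[s]$ if $[s]$ is small. Otherwise, define $V_s=[s]\cap N_{z(s)}$ if $z(s)$ exists and this set is small. In all remaining cases put $V_s=\emptyset$. By (2) and (3), the clopen sets $V_s$ cover $X_1$.

The cones of length $n$ form a clopen partition, so $G_n=\bigcup_{|s|=n}V_s$ is clopen. The nonempty sets among
$$V_s\setminus\bigcup_{n<|s|}G_n\qquad(s\in\Lambda^{<\omega})$$
form a clopen partition refining $\mathcal U$. This proves A(1).

### The space $X_2$

Now take
$$N_z=\Lambda^\omega\setminus\bigcup_{s\in T_z}[s\star\star].$$
Then $Y_z\subseteq N_z$, and $[s]\not\subseteq N_z$ for $s\in T_z$. Also,
$$x|n\notin T_z\ \Longrightarrow\ \text{membership in $N_z$ is constant on }[x|(n+1)].\tag{4}$$
So (N1) holds.

For (N2), suppose that $s,t\in T_z$ and that $[sz]$ meets $[t\star\star]$. Since $z$ does not occur in $t\star\star$, this word must be an initial segment of $s$. That is impossible, as $s$ has no two consecutive stars.

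Let $X_2$ be the resulting space. For nonempty $E\subseteq Z$, the set $\bigcup_{z\in E}N_z$ is metrically closed. Indeed, a point $x$ outside it has two consecutive stars, so some $x|n$ belongs to no $T_z$. By (4), the cone $[x|(n+1)]$ misses the union.

It follows that, for each $n$, every subfamily of
$$\{[s]:|s|=n\}\cup\{[s]\cap N_z:|s|=n,\ z\in Z\}$$
has closed union. By (2), these families together form a $\sigma$-closure-preserving base. Ceder [1] proved that every subspace of a regular space with such a base is paracompact and perfectly normal. This proves A(2). ∎

## 4. Proof of Theorem B

**Proposition 4.1.** Let $\kappa$ be uncountable. Let $X=\prod_{i\in I}M_i$, where $|I|\le\kappa$ and each $M_i$ is metrizable with at least two points. Suppose that $I$ is partitioned into sets $J,I_0,I_1,\dots$, with $J$ uncountable. Suppose also that there are closed discrete sets $D_i\subseteq M_i$, for $i\notin J$, such that for each $n$ some closed subspace $C_n$ of $\prod_{i\in I_n}D_i$ maps continuously onto $D(\kappa)^\kappa$. Then $X$ is crowded and not base resolvable.

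*Proof.* We may assume that $Z\subseteq J$. For $j\in J$ choose a singleton $D_j=\{p_j\}\subseteq M_j$. Put $p=(p_j)_{j\in J}$ and
$$F=\{p\}\times\prod_{n<\omega}C_n.$$
The set $F$ is closed. Since $J$ is infinite, $X$ is crowded and $F$ is nowhere dense.

**Boxes.** For $d\in D_i$, fix a decreasing open neighbourhood base $O_i(d,k)$, $k<\omega$, at $d$. Arrange that $O_i(d,0)\cap D_i=\{d\}$ and that $O_i(d,0)$ is not dense in $M_i$.

Let $Q_n$ be the set of finite partial functions from $J\cup I_0\cup\dots\cup I_{n-1}$ to $\omega$. Write $q\le q'$ if $\operatorname{dom}q\subseteq\operatorname{dom}q'$ and $q(i)\le q'(i)$ on $\operatorname{dom}q$. Each $Q_n$ is directed and has size at most $\kappa$, and $Q_n\subseteq Q_{n+1}$. For $e\in\prod_{i\in\operatorname{dom}q}D_i$, put
$$R(q,e)=\{v\in X:v_i\in O_i(e_i,q(i))\text{ for all }i\in\operatorname{dom}q\}.$$
A point $x\in F$ lies in $R(q,e)$ exactly when $e=x|\operatorname{dom}q$. The boxes containing $x$ form a neighbourhood base at $x$.

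**Coding.** Let
$$S_n=\{g:Q_n\to Q_n:\ g(q)\ge q\text{ for all }q\}.$$
Regard $\Lambda\times S_n$ as a product of at most $\kappa$ nonempty discrete spaces, each of size at most $\kappa$. It is a continuous image of $D(\kappa)^\kappa$, so we can fix a continuous surjection $\psi_n:C_n\to\Lambda\times S_n$. For $x\in F$, write
$$\psi_n(x|I_n)=(\hat x(n),g_n^x).$$
The map $x\mapsto\hat x$ is continuous from $F$ to the metric space $\Lambda^\omega$.

**The base.** For $q\in Q_n$, let $E(n,q)$ be the set of $x\in F$ satisfying at least one of these conditions:

* $q\notin\operatorname{ran}g_n^x$;
* $\hat x(n)\ne\star$, and $\hat x\in Y_z$ for some $z\in Z\cap\operatorname{dom}q$.

Both conditions define closed sets. For the second, use Lemma 2.2(a) and the finiteness of $\operatorname{dom}q$. Hence
$$B(n,q,e)=R(q,e)\setminus E(n,q)$$
is open. Let $\mathcal B$ consist of these sets and all open sets disjoint from $F$.

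To see that $\mathcal B$ is a base, let $x\in F$ and $q\in Q_m$. Choose $n\ge m$, requiring $\hat x(n)=\star$ if $\hat x\in Y'$. With $q'=g_n^x(q)$, we have
$$x\in B(n,q',x|\operatorname{dom}q')\subseteq R(q,x|\operatorname{dom}q).$$

For $x\in F$ and $i\in I$, put $U_i(x)=\{v\in X:v_i\in O_i(x_i,0)\}$. Then
$$B(n,q,e)\subseteq U_i(x)\ \Longrightarrow\ i\in\operatorname{dom}q.\tag{5}$$
Indeed, if $i\notin\operatorname{dom}q$, then $\{v\in R(q,e):v_i\notin\overline{O_i(x_i,0)}\}$ is nonempty and open. It has a point outside $F$, and that point lies in $B(n,q,e)\setminus U_i(x)$.

**Irresolvability.** Colour $\mathcal B$ with two colours. For $s\in\Lambda^{<\omega}$ we recursively define
$$x^s\in\{p\}\times\prod_{k<|s|}C_k\qquad\text{and}\qquad f(s)\in\{0,1\}.$$
Start with $x^\emptyset=p$. Given $x^s$ with $|s|=n$, give each $q\in Q_n$ the colour of $B(n,q,x^s|\operatorname{dom}q)$. Since $Q_n$ is directed, some colour class is cofinal. Let $f(s)$ be such a colour, and choose $g_s\in S_n$ with range in this class. For each $a\in\Lambda$, obtain $x^{sa}$ by appending to $x^s$ a point of $\psi_n^{-1}(a,g_s)$.

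For $y\in\Lambda^\omega$, put $x^y=\bigcup_n x^{y|n}\in F$. Then $\psi_n(x^y|I_n)=(y(n),g_{y|n})$ for every $n$. If $x^y\in B(n,q,e)$, then $q\in\operatorname{ran}g_{y|n}$ and $e=x^{y|n}|\operatorname{dom}q$. Consequently,
$$x^y\in B(n,q,e)\ \Longrightarrow\ B(n,q,e)\text{ has colour }f(y|n).\tag{6}$$
Apply Lemma 2.1 to $c(s,z)=f(s)$.

*Case (I).* There are $y,m$ with $f(y|n)=1$ for all $n\ge m$. The set $I_m$ is nonempty, since $C_m$ has more than one point. Pick $i\in I_m$. If $x^y\in B(n,q,e)\subseteq U_i(x^y)$, then $n>m$ by (5). By (6), this set has colour $1$.

*Case (II).* Choose $z\in Z$ and $y\in Y_z$ following $P_c$. Suppose that $x^y\in B(n,q,e)\subseteq U_z(x^y)$. By (5), $z\in\operatorname{dom}q$. Since $x^y\notin E(n,q)$, we must have $y(n)=\star$. Thus $f(y|n)=0$, and by (6) the set has colour $0$.

So $\mathcal B$ is irresolvable. ∎

*Proof of Theorem B.* If $\mathbb N^\kappa$ has a closed discrete subset of size $\kappa$, then $\mathbb N^\kappa\cong(\mathbb N^\kappa)^\kappa$ has a closed copy of $D(\kappa)^\kappa$. Mycielski [4] proved that such a subset exists for every infinite $\kappa$ below the first weakly inaccessible cardinal.

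For completeness, here is a proof for $\kappa=\omega_1$. Fix injections $e_\beta:\beta+1\to\mathbb N$ for $\beta<\omega_1$, and define $d_\alpha\in\mathbb N^{\omega_1}$ by
$$d_\alpha(\beta)=\begin{cases}2e_\beta(\alpha)&\alpha\le\beta,\\ 2e_\alpha(\beta)+1&\beta<\alpha.\end{cases}$$
If $v\in\mathbb N^{\omega_1}$ has an even coordinate, then $d_\alpha$ agrees with $v$ there for at most one $\alpha$. Otherwise $v$ takes the same odd value at two coordinates, and no $d_\alpha$ agrees with $v$ at both. So the $d_\alpha$ are distinct and form a closed discrete set.

(1) Suppose uncountably many factors are noncompact. Choose disjoint sets $I_n$ of $\omega_1$ noncompact coordinates each, leaving an uncountable remainder $J$. Every noncompact metrizable space contains a closed discrete copy of $\mathbb N$, so Proposition 4.1 applies.

If only countably many factors are noncompact, the space is the product of a compact space and a second countable space. It is then regular and Lindelöf, and so base resolvable by [5] or Theorem D.

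(2) Partition $\kappa$ into sets $J,I_0,I_1,\dots$ of size $\kappa$, and take $D_i=\mathbb N$. Proposition 4.1 applies by Mycielski's theorem.

(3) Both factors are base resolvable by [5]. Apply Proposition 4.1 with $\kappa=\omega_1$. Let $J$ index the two-point factors, and let $I_n$ index the $n$th copy of $D(2^{\omega_1})$. This discrete space maps continuously onto $D(\omega_1)^{\omega_1}$, which has the same cardinality. ∎

## 5. Proof of Theorem C

In this section $Z$ is a set of size $\mathfrak c$. We use Lemma 2.1, but not Lemma 2.2.

Fix a bijection $z\mapsto v_z$ from $Z$ onto $\{v\in Y:v(0)=\star\}$. Call $(y,n)$ a *marked pair* if $y\in Y$ and $y(n)=\star$. For such a pair, define $h(y,n)\in Z$ by
$$y=(y|n)\,v_{h(y,n)}.$$
Then
$$(y,n)\longmapsto(y|n,h(y,n))\tag{7}$$
is a bijection from the marked pairs onto $\Lambda^{<\omega}\times Z$.

### A base closed under intersections

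For $y\in Y$ and marked pairs $(y,n)$, put
$$K(y,n)=[(y|n)\,h(y,n)],\qquad N_y=\{y\}\cup\bigcup_{y(n)=\star}K(y,n),\qquad B(y,n)=N_y\cap[y|n].$$
Let $\mathcal B$ consist of the sets $B(y,n)$ and $\emptyset$. For any $k$, the set $N_y\cap[y|k]$ equals $B(y,n)$, where $n\ge k$ is least with $y(n)=\star$.

**Intersections.** For fixed $y$, the sets $B(y,n)$ form a chain. Let $y\ne y'$ first differ at position $k$. At a star position $j<k$, the cones $K(y,j)$ and $K(y',j)$ are disjoint, because (7) is injective. Hence $N_y\cap N_{y'}\subseteq[y|k]$.

If neither $y(k)$ nor $y'(k)$ is a star, this intersection is empty. Otherwise, by symmetry, assume $y'(k)=\star\ne y(k)$. Then $N_y\cap[y|k]\subseteq[y|(k+1)]$, and the latter cone either equals $K(y',k)$ or misses $N_{y'}$. So $N_y\cap N_{y'}$ is either empty or $N_y\cap[y|(k+1)]$. It follows that a nonempty intersection $B(y,n)\cap B(y',m)$ has $m\le k$ and equals
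$$N_y\cap[y|\max(n,k+1)]\in\mathcal B.$$
Thus $\mathcal B$ is closed under finite intersections.

**The topology.** If $y\in Y$, then $y\in B(y,n)\subseteq[y|n]$ for infinitely many $n$. If $x\notin Y$, then $x(n)\in Z$ for all large $n$. The marked pair $(y,n)$ corresponding to $(x|n,x(n))$ then satisfies $x\in B(y,n)\subseteq[x|n]$.

So $\mathcal B$ is a base for a topology on $\Lambda^\omega$ refining the metric topology. Its nonempty members are infinite and metrically closed. The space is therefore crowded, Hausdorff and zero-dimensional. If $x\in B(y,n)$, then $y=x$ or $y=(x|k)v_{x(k)}$ for some $k$. Hence $\mathcal B$ is point-countable.

**Irresolvability.** Given a colouring, use (7) to define $c(y|n,h(y,n))$ as the colour of $B(y,n)$.

In case (I), suppose $x\in B(y,n)\subseteq[x|m]$. The set $B(y,n)$ contains points differing at position $n$, so $n\ge m$. Then $x(n)\ne\star$, so $x\in K(y,n)$. The colour of $B(y,n)$ is $c(x|n,x(n))=1$.

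In case (II), let $y$ follow $P_c$. The open set $N_y$ contains no cone around $y$, since the $k$th coordinate takes at most two values on $N_y\cap[y|k]$. If $y\in B(y',n)$ and $y'\ne y$, then $B(y',n)$ does contain a cone around $y$. So $y\in B(y',n)\subseteq N_y$ forces $y'=y$. Then $y|n\in P_c$, and the colour is $0$.

**Compactness.** Give $\Lambda$ a topology homeomorphic to the Cantor set. The corresponding product topology makes $\Lambda^\omega$ a Cantor set. In that topology, $B(y,n)$ consists of $y$ and a sequence of compact cones converging to $y$, so it is compact. This proves C(1).

In the terminology of [5], a family $\mathcal A$ *fills* $\mathcal B$ if each $B\in\mathcal B$ is a union of members of $\mathcal A$ properly contained in $B$. Our $\mathcal B$ fills itself, being a base of a crowded $T_1$ space. Every subfamily that fills it is a base. So $\mathcal B$ is a self-filling family of closed subsets of $2^\omega\subseteq\omega^\omega$ with no two disjoint filling subfamilies. This answers Problem 8.7.

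### A linearly ordered space

Take $Z=(0,\infty)$ and $\star=0$, so that $Y\subseteq\Lambda^\omega\subseteq\mathbb R^\omega$. Order $\mathbb R^\omega$ lexicographically. As in the double arrow construction, replace each $y\in Y$ by two adjacent points $y^-<y^+$. Let $X$ be the resulting linear order, with the order topology, and let $\pi:X\to\mathbb R^\omega$ be the natural map. For $s\in\mathbb R^{<\omega}$, put
$$\langle s\rangle=\{x\in X:\pi(x)\text{ extends }s\}.$$

Each $\langle s\rangle$ is convex and has no endpoints, so it is open. These sets partition $X$ for each fixed length of $s$, so they are clopen. For $v\in\mathbb R^\omega$, the convex sets $\langle v|n\rangle$ decrease to the fibre $\pi^{-1}(v)$. Hence every open set containing this fibre contains one of them.

Thus $\pi$ is a closed continuous map with finite fibres onto the metrizable space $D(\mathfrak c)^\omega$. As a perfect preimage of a metrizable space, $X$ is paracompact.

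The sets $\langle x|n\rangle$ form a neighbourhood base at an unsplit point $x$. At $y^-$ and $y^+$, intersect the sets $\langle y|n\rangle$ with the clopen rays $(\leftarrow,y^-]$ and $[y^+,\to)$, respectively. All these sets are infinite, so $X$ is first countable and crowded.

Let $\mathcal B$ consist of the sets $\langle s\rangle$ for which $s$ has a negative term, together with the following sets for all marked pairs $(y,n)$:
$$B^-(y,n)=(\leftarrow,y^-]\cap\langle y|(n+1)\rangle,$$
$$B^+(y,n)=\bigl([y^+,\to)\cap\langle y|(n+1)\rangle\bigr)\cup\langle(y|n)\,h(y,n)\rangle.$$
Since $h(y,n)>0=y(n)$, we have $B^+(y,n)\subseteq[y^+,\to)\cap\langle y|n\rangle$. So $\mathcal B$ contains a neighbourhood base at each $y^\pm$, and at each point with a negative coordinate. For $x\in\Lambda^\omega\setminus Y$ and large $n$, the marked pair corresponding to $(x|n,x(n))$ gives $x\in B^+(y,n)\subseteq\langle x|n\rangle$. Hence $\mathcal B$ is a base.

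Given a colouring, let $c(y|n,h(y,n))$ be the colour of $B^+(y,n)$.

In case (I), suppose $B\in\mathcal B$ and $x\in B\subseteq\langle x|(m+1)\rangle$. Since $x$ has no negative term, $B$ is some $B^\pm(y,n)$. Coordinate $n+1$ is not constant on this set, so $n\ge m$. Thus $x(n)>0$, and $x\notin\langle y|(n+1)\rangle$. It follows that $B=B^+(y,n)$ and $(y|n,h(y,n))=(x|n,x(n))$. The colour of $B$ is $1$.

In case (II), let $y$ follow $P_c$. If $y^+\in B\subseteq[y^+,\to)$, then $y^+$ is the least element of $B$. The only members of $\mathcal B$ with a least element are the sets $B^+(y',n)$, whose least element is $(y')^+$. So $B=B^+(y,n)$ for some $n$, and its colour is $0$.

This proves C(2). ∎

## 6. Proof of Theorem D

We use a form of the decomposition method of Davies [2]; see [6] for a survey.

**Lemma 6.1.** Let $\kappa$ be infinite, and let $\Phi$ assign to each finite subset of a set $S$ a subset of $S$ of size at most $\kappa$. Call $A\subseteq S$ *$\Phi$-closed* if $\Phi(a)\subseteq A$ for every finite $a\subseteq A$. Every $\Phi$-closed set $A$ has a well-ordered sequence $(A_\alpha)$ of $\Phi$-closed subsets of size at most $\kappa$ such that:

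(a) every finite subset of $A$ is contained in some $A_\alpha$;

(b) for each $\alpha$ there is $n_\alpha<\omega$ such that, whenever $b_0,\dots,b_{n_\alpha}\in\bigcup_{\beta<\alpha}A_\beta$, there are $i<j$ and $\beta<\alpha$ with $b_i,b_j\in A_\beta$.

*Proof.* Use induction on $|A|$. If $|A|\le\kappa$, take the one-term sequence $A$; condition (b) is vacuous.

Otherwise, write $A$ as a well-ordered increasing union of $\Phi$-closed sets of smaller cardinality. Concatenate the sequences given for these sets by the inductive hypothesis, and call them *blocks*. Condition (a) is clear.

If $n$ works for a term within its own block, then $n+1$ works in the concatenation. To see this, consider $n+2$ elements of earlier terms. If two of them belong to terms of earlier blocks, they lie in one earlier member of the increasing union. By (a) for its block, they lie in a single earlier term. Otherwise, $n+1$ of them belong to earlier terms of the present block, and the choice of $n$ applies. ∎

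Let $X,\kappa,\lambda$ be as in Theorem D, and let $\mathcal B$ be a base. Note that $\kappa$ is infinite. It suffices to partition a subfamily of $\mathcal B$ into $\kappa$ bases. We may therefore assume that every $B\in\mathcal B$ is nonempty and satisfies $L(\overline B)\le\lambda$.

Write $U\Subset V$ for $\overline U\subseteq V$. Call a subfamily of $\mathcal B$ *thin* if it contains no neighbourhood base at any point. Families of size less than $\kappa$ are thin, and finite unions of thin families are thin. Removing a thin family from $\mathcal B$ leaves a base.

A *request* is a triple $(U,V,n)$ with $U,V\in\mathcal B$, $U\Subset V$ and $n<\omega$. A *solution* of this request is a family $\mathcal C\subseteq\mathcal B$ of size at most $\lambda$ such that, for every $x\in\overline U$, there are $B_0,\dots,B_n\in\mathcal C$ with
$$x\in B_0\Subset B_1\Subset\dots\Subset B_n\subseteq V.\tag{8}$$
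The $B_i$ need not be distinct.

**Step 1. Every request has a thin solution disjoint from any given thin family $\mathcal T$.**

By regularity, choose a chain (8) in $\mathcal B\setminus\mathcal T$ for each $x\in\overline U$. Keep at most $\lambda$ chains whose first members cover $\overline U$. Their members form a solution, which is thin if $\lambda<\kappa$.

In the remaining case $\lambda=\kappa=\omega$, we prune as in [5, Proposition 2.2]. Enumerate the chains as $(B_0^k,\dots,B_n^k)$, in order type at most $\omega$. Delete chain $k$ if $B_0^k\subseteq B_0^j$ for some $j<k$. The first members of the remaining chains still cover $\overline U$.

All remaining sets meet $\overline U$, so they contain no neighbourhood base at a point outside $\overline U$. If $x\in\overline U$, choose $j$ with $x\in B_0^j$. A remaining chain can have a member contained in $B_0^j$ only if its index is at most $j$. Since $x$ has no finite neighbourhood base, the remaining family is thin.

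**Step 2. There is a map $\Phi$ on the finite subsets of $\mathcal B$, as in Lemma 6.1, with the following property.** Every $\Phi$-closed $\mathcal A\subseteq\mathcal B$ of size at most $\kappa$ has a colouring $c_{\mathcal A}:\mathcal A\to\kappa$ such that every colour class contains a solution of every request $(U,V,n)$ with $U,V\in\mathcal A$.

A *task* for $\mathcal A$ is a pair consisting of such a request and a colour $\xi<\kappa$. There are at most $\kappa$ tasks. It suffices to assign them pairwise disjoint solutions inside $\mathcal A$. We then give each solution the colour of its task, and colour unused sets arbitrarily.

Suppose first that $\lambda<\kappa$. By Step 1 and recursion, each request has $\kappa$ pairwise disjoint solutions, since before stage $\eta<\kappa$ at most $|\eta|\cdot\lambda<\kappa$ sets have been used. Fix these solutions. Let $\Phi(a)$ be the union of all those fixed for requests with $U,V\in a$. Given a $\Phi$-closed $\mathcal A$ of size at most $\kappa$, treat its tasks in order type at most $\kappa$. At each stage fewer than $\kappa$ sets have been used, so one of the fixed solutions of the current request avoids them all.

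Now suppose that $\lambda=\kappa=\omega$. For every nonempty finite sequence $\sigma$ of requests, choose a thin solution $\mathcal C_\sigma$ of its last term. By Step 1 and recursion on length, we can make it disjoint from $\mathcal C_\tau$ for all nonempty proper initial segments $\tau$ of $\sigma$. Let $\Phi(a)$ be the union of the $\mathcal C_\sigma$ for which all requests in $\sigma$ have $U,V\in a$. This family is countable. Given a countable $\Phi$-closed $\mathcal A$, enumerate its tasks in order type at most $\omega$. Assign to the $k$th task the solution $\mathcal C_\sigma$, where $\sigma$ lists the requests of tasks $0,\dots,k$.

**Step 3. Combining the colourings.**

Apply Lemma 6.1 to $\mathcal B$ and $\Phi$, obtaining $(\mathcal A_\alpha)$. Define
$$c(B)=c_{\mathcal A_\alpha}(B),\qquad\text{where $\alpha$ is least with }B\in\mathcal A_\alpha.$$
We show that every colour class of $c$ is a base.

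Let $W$ be open, $x\in W$ and $\xi<\kappa$. By regularity and Lemma 6.1(a), there is a least $\alpha$ for which some $U,V\in\mathcal A_\alpha$ satisfy
$$x\in U\Subset V\subseteq W.$$
Step 2 provides a chain
$$x\in B_0\Subset\dots\Subset B_{n_\alpha}\subseteq V$$
in $\mathcal A_\alpha$, all of whose members have $c_{\mathcal A_\alpha}$-colour $\xi$.

Suppose that all these members belonged to earlier terms. By Lemma 6.1(b), there would be $i<j$ and $\beta<\alpha$ with $B_i,B_j\in\mathcal A_\beta$. But $x\in B_i\Subset B_j\subseteq W$, contradicting the minimality of $\alpha$. So some $B_i$ first appears in $\mathcal A_\alpha$. It satisfies $x\in B_i\subseteq W$ and $c(B_i)=\xi$, as required.

**Optimality.** Choose $x$ with $\chi(x,X)=\kappa$. Take an open neighbourhood base at $x$ of size $\kappa$, together with all open sets missing $x$. This is a base with only $\kappa$ members containing $x$, so it cannot be partitioned into more than $\kappa$ bases. ∎

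The hypothesis "$\lambda=\omega$ or $\lambda<\kappa$" cannot be weakened to "$\lambda\le\kappa$". The space $\mathbb R^{\omega_1}$ has Lindelöf number $\omega_1$ and character $\omega_1$ at every point, and by Theorem B it has a base that does not split even into two bases.
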